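\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\newcommand{\n}{^{(n)}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator{\Sn}{Sn}

\title{Weak convergence of value processes of Dynkin games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
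We prove that extended weak convergence of the underlying processes implies convergence in law, in the Skorohod $J_1$ topology, of the value processes of Dynkin games with path dependent payoffs. Aldous' tightness criterion is not assumed, so the limit may jump at predictable times. Extended weak convergence is also necessary for this conclusion. The result strengthens a theorem of Dolinsky on the values at time zero and answers the question he left open. Under ordinary weak convergence we show that the value processes are always relatively compact in the Meyer--Zheng sense, and that every limit point is a time changed value process. We also prove that the values of all games converge exactly when the values of optimal stopping problems are upper semicontinuous. For martingale models with a complete limit market, ordinary weak convergence suffices for convergence of game option price processes.
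\end{abstract}

\noindent\textit{Keywords:} Dynkin games, game options, extended weak convergence, Skorohod topology.

\section{Introduction}

Let $S=\{S_t\}_{t=0}^T$ be a \cadlag{} process and let $f\le g$ be nonanticipative functionals of its path. Put $X_t=g(t,S)$ and $Y_t=f(t,S)$. In the associated Dynkin game one player selects a stopping time $\sigma$, the other selects a stopping time $\tau$, and the first pays the second $X_\sigma\I_{\sigma<\tau}+Y_\tau\I_{\tau\le\sigma}$. The game has a value $\Gamma$, and the values of the games started at the times $t\in[0,T]$ form the value process $V$. We study the behavior of $V$ when $S$ is approximated in law by processes $S\n$.

Dolinsky \cite{Do} proved that $\Gamma_n\to\Gamma$ for suitably continuous $f,g$ under three hypotheses: extended weak convergence of $S\n$ to $S$, Aldous' tightness criterion, and uniform integrability of the upper payoffs. He left the stability of the value process as an open question. We remove the tightness criterion, require uniform integrability of the lower payoffs only, and prove that the whole value process converges in the $J_1$ topology, jointly with the underlying process. Conversely, this conclusion forces extended weak convergence (Theorem~\ref{main}). Two further results describe what happens without extended convergence. Theorem~\ref{compact} shows that ordinary weak convergence always gives subsequential limits of the value processes, and that these come from Dynkin games on a stretched time axis. Theorem~\ref{values} gives a necessary and sufficient condition for convergence of the values at time zero.

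Most earlier work concerns one player. Convergence of optimal stopping values was obtained by Aldous \cite{Al} for quasi-left-continuous limits, and by Lamberton and Pag\`es \cite{LP} and Coquet and Toldo \cite{CT} under Aldous' criterion. Bartl, Beiglb\"ock, Pammer, Schrott and Zhang \cite{BBPSZ} proved it for the adapted weak topology when the limit has continuous paths. Mulinacci and Pratelli \cite{MP} proved convergence of Snell envelopes in the topology of Meyer and Zheng \cite{MZ}. As is pointed out in \cite{Do}, their method does not extend to games, whose value processes need not be quasimartingales. To our knowledge Theorem~\ref{main} is new for Snell envelopes too.

Our proof does not take limits of stopping times, which is where Aldous' criterion enters in \cite{Do}. Instead, we represent the value process of a slightly modified limit game, outside an event of small probability, as a continuous nonanticipative functional of $S$ and one martingale. We evaluate this functional in the $n$th model and check path by path that it almost solves the $n$th game. The last step is in the spirit of the pathwise pricing formula of K\"uhn, Kyprianou and van Schaik \cite{KKS}. For Theorem~\ref{compact} we also use two known devices: slowing down time to gain $J_1$ tightness, due to Kurtz \cite{Ku}, and iterating conditional expectations, as in \cite{HK,Ho,BPSZ}.

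Value processes of Dynkin games are the discounted price processes of the game options introduced by Kifer \cite{Ki}; see \cite{KK} for incomplete markets. Aldous' criterion excludes every limit model in which the stock can jump at a scheduled date. Our results cover such models, and when the limit market is complete they need no hypothesis on the filtrations beyond the martingale property. As in \cite{Do}, we obtain no rates of convergence.

Section~\ref{s2} contains the definitions and statements, Section~\ref{s3} the lemmas, and Section~\ref{s4} the proofs of the three theorems. Game options are treated in Section~\ref{s5}.

\section{Preliminaries and main results}\label{s2}

Fix $T<\infty$. For a Polish space $\cE$, let $\D(\cE)$ be the space of \cadlag{} paths $[0,T]\to\cE$ with the $J_1$ topology. Thus $x_n\to x$ if there are increasing homeomorphisms $\lambda_n$ of $[0,T]$ such that
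\begin{equation}\label{J1}
\lambda_n\to\mathrm{id}\quad\text{and}\quad x_n\circ\lambda_n\to x\qquad\text{uniformly}.
\end{equation}
The symbol $\Rightarrow$ denotes convergence in law. A vector of processes is always regarded as one process with values in the product space. We write $x^t=x(\cdot\wedge t)$, and $\|\cdot\|$ for the supremum over time of the absolute value. Filtrations satisfy the usual conditions, martingales are \cadlag{}, and $P,E$ refer to whichever probability space is in use.

On a filtered probability space let $\T_t$ be the set of stopping times with values in $[t,T]$. A \emph{payoff pair} consists of adapted \cadlag{} processes $0\le Y\le X$ with $Y$ of class (D). Set
\[
H(s,t)=X_s\I_{s<t}+Y_t\I_{t\le s}.
\]
The \emph{value process} is the adapted \cadlag{} process $V$ such that for every $t$
\begin{equation}\label{V}
V_t=\einf_{\sigma\in\T_t}\esup_{\tau\in\T_t}E(H(\sigma,\tau)|\F_t)
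=\esup_{\tau\in\T_t}\einf_{\sigma\in\T_t}E(H(\sigma,\tau)|\F_t)\quad\text{a.s.}
\end{equation}
The value of the game is
\begin{equation}\label{Gamma}
\Gamma=\inf_{\sigma\in\T_0}\sup_{\tau\in\T_0}EH(\sigma,\tau)
=\sup_{\tau\in\T_0}\inf_{\sigma\in\T_0}EH(\sigma,\tau)=EV_0.
\end{equation}
Existence is classical (see \cite{LM}) and also follows from Lemma~\ref{general} below. If $X$ is a constant, then $\sigma=T$ is optimal and $V$ is the Snell envelope of $Y$.

\begin{dfn}
A function $h:[0,T]\times\D(\cE)\to\R^m$ is \emph{regular} if $h(t,x)=h(t,x^t)$, each $h(\cdot,x)$ is \cadlag{}, and \eqref{J1} implies that $h(\lambda_n(\cdot),x_n)\to h(\cdot,x)$ uniformly.
\end{dfn}

Continuous functions of regular functions are regular. For regular $h$, the map $(x,z)\mapsto(x,z,h(\cdot,x))$ is $J_1$ continuous, whatever additional coordinates $z$ are present. In \cite[Assumption 2.1]{Do} the last requirement of the definition is replaced by
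\begin{equation}\label{Dol}
x_n\to x,\quad t_n\to t,\quad x_n(t_n)\to x(t)\quad\Longrightarrow\quad h(t_n,x_n)\to h(t,x).
\end{equation}
All such payoffs are regular by Lemma~\ref{reg}.

Throughout, $S$ is a \cadlag{} $\cE$-valued process equipped with its usual natural filtration $\F^S$. Each $S\n$ is \cadlag{} and adapted to an arbitrary filtration $\F\n$, and we assume that
\[
S\n\Rightarrow S.
\]
A pair $(f,g)$ of regular functions with $0\le f\le g$ is \emph{admissible} if the variables $f(\tau,S\n)$, where $n\ge1$ and $\tau$ runs over the $\F\n$-stopping times, are uniformly integrable. We put $X\n_t=g(t,S\n)$ and $Y\n_t=f(t,S\n)$, and define $H\n,V\n,\Gamma_n$ accordingly. The symbols $X,Y,H,V,\Gamma$ refer to $S$.

\begin{dfn}[\cite{Al,Do}]
We write $S\n\Rrightarrow S$, and speak of \emph{extended weak convergence}, if for every $k$ and every bounded continuous $\psi:\D(\cE)\to\R^k$
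\begin{equation}\label{ext}
(S\n,Z\n)\Rightarrow(S,Z),\qquad\text{where }Z\n_t=E(\psi(S\n)|\F\n_t),\quad Z_t=E(\psi(S)|\F^S_t).
\end{equation}
\end{dfn}

\begin{theorem}\label{main}
\textup{(a)} Let $S\n\Rrightarrow S$ and let $(f,g)$ be admissible. Then $Y$ is of class \textup{(D)}, $\Gamma_n\to\Gamma$, and for every $\psi$ as in \eqref{ext}
\[
(S\n,Z\n,X\n,Y\n,V\n)\Rightarrow(S,Z,X,Y,V)\qquad\text{in }\D(\cE\times\R^{k+3}).
\]
\textup{(b)} Conversely, suppose that $(S\n,V\n)\Rightarrow(S,V)$ in $\D(\cE\times\R)$ for all bounded admissible $f,g$ satisfying \eqref{Dol}. Then $S\n\Rrightarrow S$.
\end{theorem}

The next theorem assumes nothing about the filtrations. A \emph{time change} is a family $\gamma=\{\gamma_u\}_{u=0}^{T+1}$ of stopping times with continuous nondecreasing paths, $\gamma_0=0$ and $\gamma_{T+1}=T$. Convergence in the Meyer--Zheng sense is convergence in law for the topology of convergence of paths in Lebesgue measure.

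\begin{theorem}\label{compact}
Let $(f,g)$ be admissible and put $W\n=(S\n,X\n,Y\n,V\n)$. Every subsequence has a further subsequence along which there are $\F\n$-time changes $\gamma\n$ such that
\[
(\gamma\n,W\n\circ\gamma\n)\Rightarrow(\gamma,\hat W),\qquad \hat W=(\hat S,\hat X,\hat Y,\hat V),
\]
in the $J_1$ topology on $[0,T+1]$. The limit is adapted to a filtration in which $(\hat X,\hat Y)$ is a payoff pair with value process $\hat V$, and $\Gamma_n\to E\hat V_0$. With $\beta_t=\max\{u:\gamma_u=t\}$, the processes $W\n$ converge to $\hat W\circ\beta$ in the Meyer--Zheng sense, and in finite dimensional distributions outside a countable subset of $[0,T)$.
\end{theorem}

\begin{theorem}\label{values}
The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] For every bounded regular real function $h$,
\[
\limsup_{n\to\infty}\sup_\tau Eh(\tau,S\n)\le\sup_\tau Eh(\tau,S),
\]
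the suprema being over the stopping times of $\F\n$ and $\F^S$, respectively.
\item[\textup{(ii)}] For every admissible pair, $Y$ is of class \textup{(D)} and $\Gamma_n\to\Gamma$.
\end{enumerate}
If they hold, then for every admissible pair and all $t_1,\dots,t_k$ outside a countable set,
\[
(S\n,V\n_{t_1},\dots,V\n_{t_k})\Rightarrow(S,V_{t_1},\dots,V_{t_k})\qquad\text{in }\D(\cE)\times\R^k.
\]
\end{theorem}

\begin{exm}
The time change in Theorem~\ref{compact} cannot be omitted. Let $T=2$, $\cE=[-1,1]$ and $S\n=S=\zeta\I_{[1,2]}$, where $\zeta$ is a fair random sign. Let $\F\n$ reveal $\zeta$ at time $1-1/n$, and take $f(t,x)=1+x(t)$, $g=2$. Then $\Gamma=1$, while $V\n$ converges pointwise to the process which equals $3/2$ on $[0,1)$ and $1+\zeta$ on $[1,2]$. This is not the Snell envelope of $Y$ in any filtration. Indeed, it exceeds $Y$ by $1/2$ on $[0,1)$, so it would have to be a martingale on $[0,1]$, and its mean is not constant.
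\end{exm}

\section{Auxiliary lemmas}\label{s3}

The first two lemmas concern functionals on the path space. For $t>0$ let $x^{t-}$ be the path equal to $x$ on $[0,t)$ and to $x(t-)$ on $[t,T]$. Suppose that \eqref{J1} holds and $t_n\to t$. After passing to a subsequence, either all $t_n\ge t$ or all $t_n<t$. Put $y=x^t$ in the first case and $y=x^{t-}$ in the second. Then $x^{t_n}\to y$ uniformly. Since $x_n^{\lambda_n(t_n)}\circ\lambda_n=(x_n\circ\lambda_n)^{t_n}$, we get
\begin{equation}\label{stop}
x^{t_n}\to y,\qquad x_n^{\lambda_n(t_n)}\to y,\qquad x(t_n)\to y(t),\qquad x_n(\lambda_n(t_n))\to y(t).
\end{equation}

\begin{lem}\label{reg}
If $h(t,x)=h(t,x^t)$, each $h(\cdot,x)$ is \cadlag{}, and \eqref{Dol} holds, then $h$ is regular. So is $h(t,x)=\Phi(t,x^t)$ for every continuous $\Phi$ on $[0,T]\times\D(\cE)$.
\end{lem}

\begin{proof}
In both cases \eqref{stop} shows that $h(\lambda_n(t_n),x_n)$ and $h(t_n,x)$ have the common limit $h(t,y)$. Every sequence $t_n$ has a subsequence to which \eqref{stop} applies, so the required convergence is uniform. In the second case \eqref{stop} also shows that $h(\cdot,x)$ is \cadlag{}.
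\end{proof}

\begin{lem}\label{lift}
Let $\xi$ be a \cadlag{} process in a Polish space $\cE'$, and $U$ a \cadlag{} process in a compact convex set $C\subset\R^m$. Assume that for some Borel function $\alpha$, almost surely,
\begin{equation}\label{liftc}
U_t=\alpha(t,\xi^t)\text{ for all }t,\quad\text{and $U$ is continuous wherever $\xi$ is continuous.}
\end{equation}
Then for every $\eps>0$ there is a regular $C$-valued $h$ with $P(U=h(\cdot,\xi))>1-\eps$. Consequently, if $\xi\n\Rightarrow\xi$, there are $C$-valued \cadlag{} processes $U\n$, adapted to the filtration of $\xi\n$, such that $(\xi\n,U\n)\Rightarrow(\xi,U)$.
\end{lem}

\begin{proof}
The paths $(x,u)\in\D(\cE'\times C)$ which violate \eqref{liftc} form the projection of a Borel set. This projection is universally measurable, and it is null for the law of $(\xi,U)$. Hence there is a compact set $\mathcal K$ of paths satisfying \eqref{liftc} whose probability exceeds $1-\eps$. Let $\mathcal L$ be the closure of
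\[
\{(t,x^t,u(t)):\ t\in[0,T],\ (x,u)\in\mathcal K\}
\]
in $[0,T]\times\D(\cE')\times C$. By \eqref{stop}, applied to the paths $(x,u)$, the set $\mathcal L$ is compact, and each of its points has the form $(t,x^t,u(t))$ or $(t,x^{t-},u(t-))$ with $(x,u)\in\mathcal K$.

On $\mathcal L$ the first two coordinates determine the third. To see this, let $(x,u),(y,v)\in\mathcal K$. If $x^t=y^t$, then $u(t)=\alpha(t,x^t)=v(t)$. If $x^{t-}$ equals $y^{t-}$ or $y^t$, then $x=y$ on $[0,t)$, so $u=v$ on $[0,t)$ and $u(t-)=v(t-)$. In the case $x^{t-}=y^t$ the path $y$ is continuous at $t$, so also $v(t-)=v(t)$.

Thus $\mathcal L$ is a compact graph, hence the graph of a continuous function on a compact subset of $[0,T]\times\D(\cE')$. Extend this function by Tietze's theorem and compose it with the nearest point projection onto $C$. Call the result $\Phi$. The function $h(t,x)=\Phi(t,x^t)$ is regular, and $h(\cdot,x)=u$ for all $(x,u)\in\mathcal K$.

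Let $h_j$ correspond to $\eps=1/j$. For fixed $j$ we have $(\xi\n,h_j(\cdot,\xi\n))\Rightarrow(\xi,h_j(\cdot,\xi))$. Since convergence in law is metrizable, we can take $U\n=h_{j(n)}(\cdot,\xi\n)$ with $j(n)\to\infty$ sufficiently slowly.
\end{proof}

To check \eqref{liftc} we use the following standard fact.
\begin{equation}\label{pred}
\begin{gathered}
\text{An $\F^S$-predictable process which vanishes at time $0$}\\
\text{is indistinguishable from $\alpha(t,S^t)$ for some Borel function $\alpha$.}
\end{gathered}
\end{equation}
By the monotone class theorem it suffices to consider $\I_B\I_{(s,T]}$ with $B\in\F^S_s$ and $s<T$. For large $j$ we have $B=\{S^{s+1/j}\in B_j\}$ a.s.\ with $B_j$ Borel, and we take $\alpha(t,x)=\limsup_j\I_{t>s+1/j}\I_{B_j}(x^{s+1/j})$.

We will often use the \emph{approximation theorem} \cite[Theorem 3.2]{Bi}: if $\xi_{n,j}\Rightarrow\xi_{\infty,j}$ for each $j$, $\xi_{\infty,j}\Rightarrow\xi$, and $\lim_j\limsup_nP(d(\xi_{n,j},\xi_n)>c)=0$ for all $c>0$, then $\xi_n\Rightarrow\xi$.

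\begin{lem}\label{mart}
\textup{(a)} Let $N^i$, $i\in I$, be $\F^S$-martingales whose terminal values, together with the constants, span a dense subspace of $L^1(\F^S_T)$. Let $N^{n,i}$ be $\F\n$-martingales with $\{N^{n,i}_T\}_{n\ge1}$ uniformly integrable for each $i$. If $(S\n,(N^{n,i})_{i\in I'})\Rightarrow(S,(N^i)_{i\in I'})$ for all finite $I'\subset I$, then $S\n\Rrightarrow S$.

\textup{(b)} Let $S\n\Rrightarrow S$, let $Z\n,Z$ be as in \eqref{ext}, and let $M$ be a square integrable $\F^S$-martingale. Then there are $\F\n$-martingales $M\n$ with $\sup_nE\|M\n\|^2<\infty$ and $(S\n,Z\n,M\n)\Rightarrow(S,Z,M)$.
\end{lem}

\begin{proof}
(a) Given $\psi$ and $\eps$, choose a vector $N$ of affine combinations of the $N^i$ with $E|\psi(S)-N_T|<\eps$. Let $N\n$ consist of the same combinations of the $N^{n,i}$. By uniform integrability, $E|\psi(S\n)-N\n_T|<\eps$ for large $n$. Doob's inequality then bounds both $P(\|Z\n-N\n\|>c)$ and $P(\|Z-N\|>c)$ by $\eps/c$, and the approximation theorem gives \eqref{ext}.

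(b) Choose bounded continuous $\psi_j$ with $\psi_j(S)\to M_T$ in $L^2$. Apply \eqref{ext} to $(\psi,\psi_j)$ and note that $E\psi_j(S\n)^2\to E\psi_j(S)^2$. By Doob's inequality, $M\n_t=E(\psi_{j(n)}(S\n)|\F\n_t)$ has the required properties if $j(n)\to\infty$ sufficiently slowly.
\end{proof}

The remaining lemmas concern a single game on an arbitrary filtered space. For $\eta\ge0$ let $\cR_\eta$ be the set of paths $(X,Y,M,U)\in\D(\R^4)$ such that $Y\le U\le X$, $U_T-Y_T\le\eta$, and, with $A=M-U$, for all $s<t$
\begin{equation}\label{R}
\inf_{[s,t)}(U-Y)>\eta\ \Longrightarrow\ A_t-A_s\le\eta,\qquad
\inf_{[s,t)}(X-U)>\eta\ \Longrightarrow\ A_t-A_s\ge-\eta.
\end{equation}
These sets increase with $\eta$ and are invariant under increasing homeomorphisms of $[0,T]$. Therefore, for the Skorohod distance built from the maximum norm on $\R^4$,
\begin{equation}\label{nbhd}
Y\le U\le X\ \text{ and }\ \operatorname{dist}\bigl((X,Y,M,U),\cR_0\bigr)<\eta/4\quad\Longrightarrow\quad(X,Y,M,U)\in\cR_\eta.
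\end{equation}

\begin{lem}\label{verif}
Let $0\le Y\le U\le X\le b$ be adapted \cadlag{} processes, where $b$ is a constant. Let $M$ be a square integrable martingale, $\eta>0$, and $G$ an event on which $(X,Y,M,U)\in\cR_\eta$. Put $e=3\eta+(b+2\|M\|)\I_{G^c}$. For every $t$ there are $\sigma^*,\tau^*\in\T_t$ such that for all $s\in[t,T]$
\begin{equation}\label{path}
H(\sigma^*,s)\le U_t+M_{s\wedge\sigma^*}-M_t+e,\qquad H(s,\tau^*)\ge U_t+M_{s\wedge\tau^*}-M_t-e.
\end{equation}
Hence the upper and lower values in \eqref{V} lie within $E(e|\F_t)$ of $U_t$, and those in \eqref{Gamma} lie within $Ee$ of $EU_0$.
\end{lem}

\begin{proof}
Set
\[
\sigma^*=T\wedge\inf\{s\ge t:X_s-U_s\le2\eta\},\qquad\tau^*=T\wedge\inf\{s\ge t:U_s-Y_s\le2\eta\}.
\]
On $G^c$ both inequalities are trivial, so we work on $G$. Let $\theta=s\wedge\sigma^*$. If $\sigma^*<s$, then $H(\sigma^*,s)=X_\theta\le U_\theta+2\eta$ by right continuity. Otherwise $H(\sigma^*,s)=Y_\theta\le U_\theta$. Since $X-U>2\eta$ on $[t,\theta)$, \eqref{R} gives $U_\theta\le U_t+M_\theta-M_t+\eta$. This proves the first inequality.

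Now let $\theta=s\wedge\tau^*$. Right continuity and the terminal condition give $Y_{\tau^*}\ge U_{\tau^*}-2\eta$, so $H(s,\tau^*)\ge U_\theta-2\eta$. By \eqref{R}, $U_\theta\ge U_t+M_\theta-M_t-\eta$, which proves the second inequality. The last assertion follows by optional sampling.
\end{proof}

Call a bounded payoff pair \emph{tame} if there is an adapted \cadlag{} process $L$, with total variation bounded by a constant, such that $Y\le L\le X$ and $L_T=Y_T$. The next proof is Bismut's construction \cite{Bis}. We recall from \cite{EK} that the Snell envelope $\Sn(B)$ of a bounded adapted \cadlag{} process $B$ is the smallest \cadlag{} supermartingale above $B$. For $q\in[0,T]$ and $\delta>0$ it is a martingale between $q$ and $\inf\{s\ge q:\Sn(B)_s\le B_s+\delta\}$.

\begin{lem}\label{tame}
A tame pair has a value process, and \eqref{Gamma} holds. Moreover $V=M-A$, where $M$ is a square integrable martingale, $A$ is predictable, $A_0=0$, and $(X,Y,M,V)\in\cR_0$ a.s. Almost surely, $V$ is continuous wherever $(X,Y,M)$ is continuous.
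\end{lem}

\begin{proof}
Put $N_t=E(Y_T|\F_t)$, $\bar Y=Y-N$ and $\bar X=(X-N)\I_{[0,T)}$. Write $L=L_0+L^+-L^-$ with $L^\pm$ bounded, adapted and nondecreasing. The processes $\Pi^\pm_t=E(L^\pm_T|\F_t)-L^\pm_t$ are bounded nonnegative supermartingales which vanish at $T$, and
\[
\bar Y\le L-N=\Pi^--\Pi^+\le\bar X.
\]
Starting from $J^0=\tilde J^0=0$, define $J^{k+1}=\Sn(\tilde J^k+\bar Y)$ and $\tilde J^{k+1}=\Sn(J^k-\bar X)$. By induction both sequences increase, $0\le J^k\le\Pi^-$ and $0\le\tilde J^k\le\Pi^+$. A bounded increasing limit of \cadlag{} supermartingales is a \cadlag{} supermartingale \cite[VI.18]{DM}. By minimality of Snell envelopes, the limits satisfy
\[
J=\Sn(\tilde J+\bar Y),\qquad\tilde J=\Sn(J-\bar X).
\]
Set $V=N+J-\tilde J$. Then $Y\le V\le X$ and $V_T=Y_T$.

Let $A^+,A^-$ be the predictable increasing parts in the Doob--Meyer decompositions of $J,\tilde J$. They are square integrable because $J,\tilde J$ are bounded. Put $A=A^+-A^-$ and $M=V+A$. Suppose that $\inf_{[s,t)}(V-Y)>0$. Since $V-Y=J-(\tilde J+\bar Y)$, the property recalled above, used for rational $q$ and $\delta$, gives $A^+_t=A^+_q$ for all rational $q\in(s,t)$. Hence $A^+_t=A^+_s$. In the same way $\inf_{[s,t)}(X-V)>0$ implies $A^-_t=A^-_s$. So $(X,Y,M,V)\in\cR_0$ a.s. Lemma~\ref{verif} with $\eta\downarrow0$ gives \eqref{V} and \eqref{Gamma}.

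Finally, suppose that $(X,Y,M)$ is continuous at $t$ and $A_t>A_{t-}$. Then $V_{t-}>V_t\ge Y_t=Y_{t-}$, so \eqref{R} gives $A_t\le A_s$ for $s<t$ close to $t$. This is a contradiction. The case $A_t<A_{t-}$ is excluded in the same way, using $X$.
\end{proof}

A pair bounded by $b$ can be approximated by tame pairs, by the familiar method of placing a step process between separated barriers (compare \cite{To}). Given $\eps>0$, put $\theta_0=0$ and
\[
\theta_{k+1}=T\wedge\inf\Bigl\{t\ge\theta_k:\sup_{\theta_k\le s\le t}|Y_s-Y_{\theta_k}|\ge\eps\Bigr\}.
\]
Since $Y$ is \cadlag{}, $\theta_k=T$ eventually. Choose $m$ with $bP(\theta_m<T)\le\eps$ and set
\begin{equation}\label{prime}
X'_t=X_{t\wedge\theta_m}+2\eps,\qquad Y'_t=Y_{t\wedge\theta_m}.
\end{equation}
This pair is tame: take $L=Y_{\theta_k}+\eps$ on $[\theta_k,\theta_{k+1})$ for $k<m$, and $L=Y_{\theta_m}$ on $[\theta_m,T]$. The variable
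\begin{equation}\label{Delta}
\Delta=\|X-X'\|\vee\|Y-Y'\|
\end{equation}
satisfies $E\Delta\le3\eps$. The infima defining the $\theta_k$ are attained when finite, so $t\wedge\theta_m$ is a Borel function of $(t,Y^t)$. It follows that $(X',Y')$ satisfies \eqref{liftc} with respect to $(X,Y)$.

\begin{lem}\label{general}
Every payoff pair has a value process, and \eqref{Gamma} holds. Furthermore:
\begin{enumerate}
\item[\textup{(a)}] For any two bounded pairs, with $\Delta$ as in \eqref{Delta}, we have $|V_t-V'_t|\le E(\Delta|\F_t)$. Hence $P(\|V-V'\|>c)\le E\Delta/c$.
\item[\textup{(b)}] Let $V^{[K]},\Gamma^{[K]}$ correspond to $(X\wedge K,Y\wedge K)$ and put $r_K=\sup_\tau E(Y_\tau-K)^+$. Then $P(\|V-V^{[K]}\|>c)\le r_K/c$ and $|\Gamma-\Gamma^{[K]}|\le r_K$.
\item[\textup{(c)}] For a bounded pair, $t\in[0,T]$ and $\eps>0$, \eqref{path} holds a.s.\ with $U=V$ for some $\sigma^*,\tau^*\in\T_t$, some martingale $M$ and some $e\ge0$ with $Ee\le\eps$.
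\item[\textup{(d)}] If $\gamma$ is a time change, then $V\circ\gamma$ is the value process of $(X\circ\gamma,Y\circ\gamma)$ in the filtration $\{\F_{\gamma_u}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For two bounded pairs $|H-H'|\le\Delta$. So their upper values at time $t$ differ by at most $E(\Delta|\F_t)$, as do their lower values; the unconditional values differ by at most $E\Delta$. By Doob's inequality the value processes of the pairs \eqref{prime} converge uniformly in probability as $\eps\to0$. The limit satisfies \eqref{V} and \eqref{Gamma}. This proves existence for bounded pairs, and (a). For (c), apply Lemma~\ref{verif} to a tame approximation and take $e=3\eta+\Delta+E(\Delta|\F_t)$.

For a general pair let $H^{[K]}\le H$ be the truncated payoff. Given $\sigma\in\T_t$, let $\sigma'=\sigma$ on $\{X_\sigma\le K\}$ and $\sigma'=T$ elsewhere. Then for every $\tau$
\[
H(\sigma',\tau)\le H^{[K]}(\sigma,\tau)+(Y_\tau-K)^+.
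\]
Hence both values in \eqref{V} lie between $V^{[K]}_t$ and $V^{[K]}_t+R^K_t$, where $R^K$ is the Snell envelope of $(Y-K)^+$. Likewise both values in \eqref{Gamma} lie between $\Gamma^{[K]}$ and $\Gamma^{[K]}+r_K$. We have $P(\|R^K\|>c)\le r_K/c$, and $r_K\to0$ because $Y$ is of class (D). So $V^{[K]}$ converges uniformly in probability to a value process, and (b) holds.

For (d), note that $\gamma([u,v))\supset[\gamma_u,\gamma_v)$. Thus composition with $\gamma$ preserves the conditions defining $\cR_0$. It also preserves martingales, by optional sampling. Lemmas~\ref{verif} and~\ref{tame} now give (d) for tame pairs. It extends to bounded pairs by (a). It extends to all pairs by (b), since $\gamma_\tau$ is an $\F$-stopping time whenever $\tau$ is a stopping time of $\{\F_{\gamma_u}\}$.
\end{proof}

\section{Proof of main results}\label{s4}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
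Assume first that $g$ is bounded. Fix $\eps>0$ and let $(X',Y')$ be the approximation \eqref{prime} of the limit pair. Let $b$ be a bound for $X'$, and write its value process as $V'=M-A$ by Lemma~\ref{tame}. Choose $M\n$ by Lemma~\ref{mart}(b). Since $f,g$ are regular,
\[
\xi\n:=(S\n,Z\n,X\n,Y\n,M\n)\Rightarrow\xi:=(S,Z,X,Y,M).
\]
The process $(X',Y',V')$ satisfies \eqref{liftc} with respect to $\xi$. For $(X',Y')$ this was noted after \eqref{Delta}. For $V'$ it follows from \eqref{pred}, applied to $A$, and from the last assertion of Lemma~\ref{tame}. Apply Lemma~\ref{lift} with $C=\{(x,y,u):0\le y\le u\le x\le b\}$. We obtain $\F\n$-adapted processes $0\le\tilde Y\n\le U\n\le\tilde X\n\le b$ with
\begin{equation}\label{joint}
(\xi\n,\tilde X\n,\tilde Y\n,U\n)\Rightarrow(\xi,X',Y',V').
\end{equation}

Let $\tilde V\n$ be the value process of $(\tilde X\n,\tilde Y\n)$. For $\eta>0$ let $G_n$ be the event that $(\tilde X\n,\tilde Y\n,M\n,U\n)$ is at distance less than $\eta/4$ from $\cR_0$. This is an open condition, and the limit satisfies it a.s. Hence $P(G_n)\to1$. By \eqref{nbhd}, Lemma~\ref{verif} and right continuity,
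\[
\|\tilde V\n-U\n\|\le3\eta+\sup_tE\bigl((b+2\|M\n\|)\I_{G_n^c}\,\big|\,\F\n_t\bigr).
\]
The last term tends to zero in probability, by the Cauchy--Schwarz and Doob inequalities. As $\eta$ is arbitrary, $\|\tilde V\n-U\n\|\to0$ in probability.

The supremum norm is $J_1$ continuous, so \eqref{joint} gives
\[
E\bigl(\|X\n-\tilde X\n\|\vee\|Y\n-\tilde Y\n\|\bigr)\to E\Delta\le3\eps.
\]
By Lemma~\ref{general}(a), for every $c>0$,
\[
\limsup_nP(\|V\n-U\n\|>2c)\le3\eps/c,\qquad P(\|V-V'\|>c)\le3\eps/c.
\]
Now let $\eps\to0$. The asserted joint convergence follows from \eqref{joint} and the approximation theorem. In particular $\Gamma_n=EV\n_0\to EV_0=\Gamma$.

For a general admissible pair put $\bar r_K=\sup_n\sup_\tau E(Y\n_\tau-K)^+$, which tends to zero as $K\to\infty$. Apply the convergence of values just proved to the lower payoff $(f-K)^+\wedge l$ and the constant upper payoff $l$, and let $l\to\infty$. This gives
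\begin{equation}\label{tail}
\sup_\tau E(Y_\tau-K)^+\le\bar r_K.
\end{equation}
So $Y$ is of class (D). The theorem holds for $(f\wedge K,g\wedge K)$, and it passes to $(f,g)$ by Lemma~\ref{general}(b) and the approximation theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)}]
Let $\mathcal C$ be the set of bounded regular $f\ge0$ which satisfy \eqref{Dol} and are nondecreasing in $t$. It is closed under sums and products. It contains the functions $\sup_{s\le t}\phi(s,x(s))$ for bounded continuous $\phi\ge0$. Their values at $t=T$ determine the closure of the graph of $x$, and hence $x$. So the functions $f(T,\cdot)$, $f\in\mathcal C$, form a multiplicative class of continuous functions separating the points of the Polish space $\D(\cE)$. Such a class generates the Borel $\sigma$-field. By the monotone class theorem the variables $f(T,S)$ span a dense subspace of $L^1(\F^S_T)$.

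For $f\in\mathcal C$ and a constant $g\ge f$, the value processes are the martingales
\[
N^{n,f}_t=E(f(T,S\n)|\F\n_t),\qquad N^f_t=E(f(T,S)|\F^S_t).
\]
Thus $(S\n,N^{n,f})\Rightarrow(S,N^f)$. To obtain joint convergence for $f_1,\dots,f_k\in\mathcal C$ we use Jakubowski's criterion \cite[Theorem 3.1]{Ja}. It states that a sequence of \cadlag{} processes is tight if it satisfies compact containment and its images are tight under each member of a family of continuous real functions which separates points and is closed under addition. Take the functions $(s,z)\mapsto\phi(s)+\sum_ic_iz_i$, with $\phi$ bounded and continuous on $\cE$ and $c_i\ge0$. Since $\sum_ic_if_i\in\mathcal C$, the sequence $(S\n,N^{n,f_1},\dots,N^{n,f_k})$ is tight. Each $N^{f_i}$ is a.s.\ a Borel function of $S$, so the laws of the pairs $(S,N^{f_i})$ identify every limit point as $(S,N^{f_1},\dots,N^{f_k})$. Lemma~\ref{mart}(a) completes the proof.
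\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
We add countably many martingales to $S\n$, and pause the clock whenever one of the processes has moved. The resulting processes will converge in the extended sense along a subsequence.

\emph{Construction.} Let $I_{-1}=\emptyset$, $I_0=\{0\}$ and $Q^{n,0}_t=(t,S\n_t,X\n_t,Y\n_t)$. This process takes values in $[0,T]\times\cE\times\{(x,y):0\le y\le x\}$. Suppose that a countable set $I_m$ and processes $Q^{n,i}$, $i\in I_m$, have been defined, where $Q^{n,i}$ is a $[0,1]$-valued $\F\n$-martingale for $i\ne0$. For $i\in I_m$ and $j\ge1$ put
\[
\rho^n_{i,j,0}=0,\qquad\rho^n_{i,j,k+1}=T\wedge\inf\bigl\{t>\rho^n_{i,j,k}:d\bigl(Q^{n,i}_t,Q^{n,i}_{\rho^n_{i,j,k}}\bigr)>1/j\bigr\}.
\]
Give the triples $(i,j,k)$ with $i\in I_m\setminus I_{m-1}$ weights $w_{i,j,k}>0$, independent of $n$, with sum $2^{-m-1}$. For $t\le T$ and $u\le T+1$ define
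\begin{gather*}
C^{n,m}_t=t+\sum_{i\in I_m}\sum_{j,k}w_{i,j,k}\I_{\rho^n_{i,j,k}\le t},\qquad
\gamma^{n,m}_u=T\wedge\inf\{t:C^{n,m}_t\ge u\},\\
\Xi^{n,m}=(Q^{n,i}\circ\gamma^{n,m})_{i\in I_m}.
\end{gather*}
For the state space of each coordinate fix a countable family of continuous $[0,1]$-valued functions $\phi$ which separates points. Let $\Psi_m$ be the set of finite products of the functionals
\begin{equation}\label{integral}
z\mapsto\frac1{T+1}\int_0^r\phi(z^i_u)\,du,\qquad i\in I_m,\quad r\in[0,T+1]\cap\mathbb Q.
\end{equation}
Put $I_{m+1}=I_m\cup(\{m\}\times\Psi_m)$ and $Q^{n,(m,\psi)}_t=E(\psi(\Xi^{n,m})|\F\n_t)$. This completes the induction.

Define $C\n,\gamma\n,\Xi\n$ by the same formulas with $I=\bigcup_mI_m$ in place of $I_m$. Then $C\n_T=T+1$, the paths of $\gamma\n$ are $1$-Lipschitz, and $\{\gamma\n_u\le t\}=\{C\n_t\ge u\}$. So $\gamma\n$ is a time change. We equip $\Xi\n$ with the time changed filtration.

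The coordinates $i\in I_m$ of $\Xi\n$ arise from $\Xi^{n,m}$ by inserting pauses of total length $2^{-m-1}$ and restricting to $[0,T+1]$. This changes each integral in \eqref{integral} by at most $2^{-m-1}$. Hence, if $\psi\in\Psi_m$ has $q$ factors,
\begin{equation}\label{close}
\bigl|\psi(\Xi\n)-Q^{n,(m,\psi)}_T\bigr|\le q2^{-m}.
\end{equation}

\emph{Tightness.} For fixed $i,j$, the number of $k$ with $\rho^n_{i,j,k}<T$ is tight in $n$. For $i=0$ this follows from the $J_1$ tightness of $Q^{n,0}$. For $i\ne0$ the mean of this number is at most $j^2+1$, by orthogonality of martingale increments.

Fix $j$ and a finite set $I'\subset I$. Let $0=t_0<\dots<t_l=T$ be the distinct values of $\rho^n_{i,j,k}$, $i\in I'$, $k\ge0$. For large $K$ they all occur with $k\le K$, except on an event whose probability is small uniformly in $n$. Outside that event, the points $u_p=C\n_{t_p-}$, $p\le l$, with $u_0=0$, together with $u_{l+1}=T+1$, are spaced by at least $\min\{w_{i,j,k}:i\in I',\,k\le K\}$. On $[u_p,u_{p+1})$ the process $\gamma\n$ stays in $[t_p,t_{p+1})$ if $p<l$, and equals $T$ if $p=l$. So each coordinate $i\in I'$ of $\Xi\n$ oscillates there by at most $2/j$. This is the modulus condition for $J_1$ tightness in a product metric. Compact containment is inherited from $Q^{n,0}$. Therefore $\Xi\n\Rightarrow\Xi$ along a subsequence of any given subsequence.

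\emph{Extended convergence.} The coordinates $i\ne0$ of $\Xi\n$ are uniformly bounded martingales. Passing to the limit at $T+1$ and at the times where $\Xi$ is a.s.\ continuous, we see that the corresponding $\Xi^i$ are $\F^\Xi$-martingales. By \eqref{close},
\[
\bigl|\psi(\Xi)-\Xi^{(m,\psi)}_{T+1}\bigr|\le q2^{-m}.
\]
The sets $\Psi_m$ increase. So for $\psi\in\bigcup_m\Psi_m$ the variable $\psi(\Xi)$ is a uniform limit of terminal values of these martingales. The processes $\Xi\n$ do not jump at $T+1$, hence neither does $\Xi$. The variables $\psi(\Xi)$ therefore generate $\F^\Xi_{T+1}$ up to null sets. They form a multiplicative class, so together with the constants they span a dense subspace of $L^1$. Lemma~\ref{mart}(a) gives $\Xi\n\Rrightarrow\Xi$.

\emph{Conclusion.} Apply Theorem~\ref{main}(a) to $\Xi\n$, using its coordinates $X\n\circ\gamma\n$ and $Y\n\circ\gamma\n$ as payoffs. They are admissible because $\gamma\n$ maps stopping times to stopping times. By Lemma~\ref{general}(d) the value processes are $V\n\circ\gamma\n$. This proves the convergence to $(\gamma,\hat W)$, and $\Gamma_n\to E\hat V_0$.

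By Skorohod's representation theorem we may take the convergence to be almost sure. Let $t\in(0,T)$ be a continuity point of the \cadlag{} path $(\beta,\hat W\circ\beta)$. Then $\gamma^{-1}(\{t\})=\{\beta_t\}$, and $\hat W$ is continuous at $\beta_t$ because $\beta$ is strictly increasing. Any $u_n$ with $\gamma\n_{u_n}=t$ converge to $\beta_t$. Hence $W\n_t=(W\n\circ\gamma\n)_{u_n}\to\hat W_{\beta_t}$. The same holds at $t=T$, where $\beta_T=T+1$. A \cadlag{} path has countably many discontinuities, and a \cadlag{} process has countably many fixed discontinuities. The last two assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
To deduce (i) from (ii), let $f$ be $h$ plus a constant and let $g$ be a large constant.

Assume (i). Once the theorem is proved for bounded payoffs, \eqref{tail} follows as before, and Lemma~\ref{general}(b) with integer $K$ gives the general case. So let $g\le b$. We may replace $g(T,\cdot)$ by $f(T,\cdot)$, since this affects neither regularity nor $H$. We will fix a randomized strategy for one player (see \cite{TV} for such strategies), which leaves an optimal stopping problem for the other.

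Fix $t\in[0,T)$ and $\eps>0$. For a bounded regular $a\ge0$ put
\[
F(s,x)=1-\exp\Bigl(-\int_t^{s\vee t}a(r,x)\,dr\Bigr),\qquad
h(s,x)=\int_0^sg(r,x)F(dr,x)+(1-F(s,x))f(s,x).
\]
The function $h$ is regular and $0\le h\le b$. With $\sigma_v=T\wedge\inf\{s:F(s,S\n)>v\}$ we have $h(s,S\n)=\int_0^1H\n(\sigma_v,s)\,dv$. Using the lower values in \eqref{V} and \eqref{Gamma}, we obtain
\begin{equation}\label{upper}
V\n_t\le\esup_{\tau\ge t}E(h(\tau,S\n)|\F\n_t),\qquad\Gamma_n\le\sup_\tau Eh(\tau,S\n).
\end{equation}

We claim that $a$ can be chosen so that
\begin{equation}\label{dom}
h(s,S)\le V_t+N_s+e',\qquad s\in[t,T],
\end{equation}
where $N$ is a martingale vanishing on $[0,t]$, $e'\ge0$ and $Ee'\le3\eps$. Take $\sigma^*,M,e$ from Lemma~\ref{general}(c) and set $N_s=M_{s\wedge\sigma^*}-M_{s\wedge t}$. In the formula for $h(s,S)$, use for the moment the intensity $k(r-\sigma^*)^+$ in place of $a(r,S)$. The result equals $Y_s=H(\sigma^*,s)$ for $s\le\sigma^*$. For $s>\sigma^*$ and any $\delta>0$, it exceeds $X_{\sigma^*}=H(\sigma^*,s)$ by at most
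\[
\sup_{\sigma^*\le r\le(\sigma^*+\delta)\wedge T}|X_r-X_{\sigma^*}|+b\exp(-k\delta^2/2).
\]
Choose $\delta$ and then $k$ so that this has mean at most $\eps$. The intensity is bounded, continuous and adapted, and it vanishes at $0$. By \eqref{pred} and Lemma~\ref{lift}, it equals $a(\cdot,S)$ for a bounded regular $a\ge0$, outside an event of probability at most $\eps/b$. On that event $h(s,S)\le H(\sigma^*,s)+b$. Now \eqref{dom} follows from \eqref{path}.

For $t=0$, (i), \eqref{upper} and \eqref{dom} give $\limsup_n\Gamma_n\le\Gamma+3\eps$. For the other player, use $\tau^*$ and
\[
\tilde h(s,x)=\int_0^sf(r,x)F(dr,x)+(1-F(s,x))g(s,x).
\]
Since $F$ is continuous in time and $f(T,\cdot)=g(T,\cdot)$, we have $\tilde h(s,S\n)=\int_0^1H\n(s,\sigma_v)\,dv$. The same argument gives \eqref{upper} and \eqref{dom} for $\tilde h$, with the inequalities reversed, infima in place of suprema, and $-e'$ in place of $e'$. Applying (i) to $-\tilde h$ yields $\liminf_n\Gamma_n\ge\Gamma-3\eps$. This proves (ii).

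Finally, let $t\in(0,T)$ be a time at which $(X,Y,V)$ is a.s.\ continuous. Then $V_t=V_{t-}$ is measurable, up to null sets, with respect to $\sigma(S_s:s<t)$. This $\sigma$-field is generated by the integrals $\int_0^r\chi(S_s)\,ds$, with $r\le t$ and $\chi$ bounded and continuous. Hence there is a bounded continuous $\phi$ on $\D(\cE)$, depending only on the path up to time $t$, with $E|V_t-\phi(S)|\le\eps$.

For $0<\delta<T-t$ put $\kappa(s)=1\wedge((s-t)^+/\delta)$. The function $h_\delta(s,x)=\kappa(s)(h(s,x)-\phi(x))$ is regular. Let $B=\{V\n_t>\phi(S\n)\}$, and let $o_{n,\delta}$ be the oscillation of $h(\cdot,S\n)$ on $[t,t+\delta]$. By \eqref{upper},
\[
E\bigl(V\n_t-\phi(S\n)\bigr)^+\le\sup_{\tau\ge t}E\,\I_B\bigl(h(\tau,S\n)-\phi(S\n)\bigr)\le\sup_\tau Eh_\delta(\tau,S\n)+Eo_{n,\delta}.
\]
For the second inequality, replace $\tau$ by $\tau\vee(t+\delta)$ on $B$ and by $t$ on $B^c$. Since $h(\cdot,S)$ is a.s.\ continuous at $t$, we have $\lim_{\delta\to0}\limsup_nEo_{n,\delta}=0$. In the limit model, \eqref{dom} gives
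\[
h_\delta(\tau,S)\le|V_t-\phi(S)|+e'+N_\tau+|N_{\tau\wedge(t+\delta)}|,
\]
and so $\sup_\tau Eh_\delta(\tau,S)\le4\eps+E|N_{t+\delta}|$. Apply (i) and let $\delta\to0$. We get
\[
\limsup_nE(V\n_t-\phi(S\n))^+\le4\eps.
\]
The function $\tilde h$ gives the same bound for the negative part. Thus $\limsup_nE|V\n_t-\phi(S\n)|\le8\eps$. Doing this for each of $t_1,\dots,t_k$ and using the approximation theorem proves the last assertion.
\end{proof}

\section{Applications to game options}\label{s5}

Let $\cE=\R^d$, and regard $S\n$ and $S$ as discounted stock prices under martingale measures. Then $V\n$ and $V$ are discounted price processes of the game option with exercise payoff $f$ and cancellation payoff $g$. We call the limit market \emph{complete} if $S$ is a martingale under $P$, and under no other probability measure on $\F^S_T$ equivalent to $P$. The approximating markets may be incomplete.

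\begin{theorem}\label{complete}
Let $S\n$ be $\F\n$-martingales with $\{S\n_T\}_{n\ge1}$ uniformly integrable. If $S\n\Rightarrow S$ and the limit market is complete, then for every admissible pair
\[
\Gamma_n\to\Gamma\qquad\text{and}\qquad(S\n,X\n,Y\n,V\n)\Rightarrow(S,X,Y,V)\quad\text{in }\D(\R^{d+3}).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{main} it suffices to show that $S\n\Rrightarrow S$. Consider the martingales
\[
N_s=\phi(S)(S^i_s-S^i_{s\wedge t}),
\]
where $i\le d$, the process $S$ is a.s.\ continuous at $t\in(0,T)$, and $\phi$ is bounded, continuous and depends only on the path up to time $t$. The same formula applied to $S\n$ defines $\F\n$-martingales with uniformly integrable terminal values. By the continuous mapping theorem, any finite number of them converge jointly with $S\n$.

The density required in Lemma~\ref{mart}(a) follows from the classical duality argument (see \cite{JY}). If it failed, there would be a nonzero $\F^S_T$-measurable $\zeta$ with $|\zeta|\le1/2$, $E\zeta=0$ and $E\zeta N_T=0$ for all the above $N$. Under $Q=(1+\zeta)P$ we would have $E_Q(S_T\,|\,S_s,\ s<t)=S_t$ for a dense set of $t$. By right continuity $S$ would be a $Q$-martingale, contrary to completeness.
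\end{proof}

For nonnegative prices with a common deterministic initial value, the uniform integrability of $S\n_T$ is automatic, because $S\n_T\Rightarrow S_T$ and the means agree. Every regular pair $0\le f\le g$ with $f(t,x)\le C(1+|x(t)|)$ is then admissible, which covers puts and calls. If only $f(t,x)\le C(1+\|x\|)$, as for Russian and Asian options, it suffices by Doob's inequality that $\sup_nE|S\n_T|^p<\infty$ for some $p>1$.

For example, Theorem~\ref{complete} applies to a Black--Scholes stock which, at a fixed announcement date, is multiplied by an independent positive two-valued factor of mean one. No sequence converging to this process satisfies Aldous' criterion.

\begin{rem}
Theorem~\ref{main} also covers payoffs which depend on $n$. Let $(X\n,Y\n)$ be any payoff pairs with $\{Y\n_\tau\}_{n,\tau}$ uniformly integrable. Suppose that $X,Y$ are $\F^S$-adapted and $(S\n,Z\n,X\n,Y\n)\Rightarrow(S,Z,X,Y)$ for every $\psi$ in \eqref{ext}. Lemma~\ref{mart}(a) gives $(S\n,X\n,Y\n)\Rrightarrow(S,X,Y)$, and the theorem applies with the last two coordinates as payoffs.

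This includes discrete time markets, in which payoffs and filtrations are constant between trading dates $t_k$. There $V\n$ is the piecewise constant process given by $V\n_T=Y\n_T$ and
\[
V\n_{t_k}=\min\Bigl(X\n_{t_k},\max\bigl(Y\n_{t_k},E(V\n_{t_{k+1}}|\F\n_{t_k})\bigr)\Bigr),
\]
as Lemma~\ref{verif} and the Doob decomposition show. So the entire output of the dynamic programming algorithm converges as a process.
\end{rem}

\begin{rem}
In the setting of Theorem~\ref{main}(a), the first times at which the price comes within $\eps$ of the exercise payoff and of the cancellation payoff converge jointly with the other processes, for all $\eps>0$ outside a countable set. Indeed, let $t_\eps(z)=T\wedge\inf\{t:z(t)<\eps\}$. If $z_n\to z$ in $\D(\R)$, all limit points of $t_\eps(z_n)$ lie in $[t_{\eps+\delta}(z),t_{\eps-\delta}(z)]$ for every $\delta>0$. The monotone processes $\eps\mapsto t_\eps(V-Y)$ and $\eps\mapsto t_\eps(X-V)$ have countably many fixed discontinuities, and at every other $\eps$ the continuous mapping theorem applies.
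\end{rem}

\end{document}
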